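\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\FG}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KB}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\shiq}{\mathcal{SHIQ}}
\newcommand{\trans}{\mathsf{Trans}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\names}{\operatorname{names}}

\title{A Decision Procedure for Finite Query Entailment with Counting,
Converse, Transitivity and Relation Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Query entailment over finite models is known to be decidable for
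description logics with counting and converse, and for description logics
with transitivity and relation hierarchies. Neither line of results covers
$\shiq$, which has all four features. This work proves that finite
entailment in $\shiq$ is decidable and \textsc{2ExpTime}-complete, both for
conjunctive queries and for unions of conjunctive two-way regular path
queries.

The procedure labels each element with formulae from a finite stock and
with boundedly many ordered names, which are considered up to renaming.
Counting then gives an infinite system of linear equations. A terminating
calculus with two rules determines which of its unknowns can be positive.

The same calculus shows that finite satisfiability for the graded
$\mu$-calculus with converse is \textsc{ExpTime}-complete.
\end{abstract}

\section{Introduction}

Description logics are multi-modal languages used to state constraints on
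relational data. The logic $\shiq$ extends the basic logic $\mathcal{ALC}$
with transitivity assertions ($\mathcal S$), relation hierarchies
($\mathcal H$), converse relations ($\mathcal I$) and number restrictions,
i.e.\ graded modalities ($\mathcal Q$). The letter $\mathcal F$ replaces
$\mathcal Q$ when only functionality can be stated, and $\mathcal O$
indicates nominals. The fragment $\mathcal{SHIF}$ underlies OWL Lite.

A knowledge base \emph{finitely entails} a query if the query holds in all
its finite models. This differs from entailment over all models, which is
decidable for $\shiq$ \cite{GHLS,CEO}. Consider the knowledge base
\[
\begin{array}{c}
A(a),\qquad A\sqsubseteq{\geq}2\,r.(A\sqcup L),\qquad
L\sqsubseteq\exists s.A,\\[2pt]
\top\sqsubseteq{\leq}1\,r^-.\top\sqcap{\leq}1\,s^-.\top,\qquad
r\sqsubseteq t,\qquad\trans(t).
\end{array}
\]
In a finite model $|L|\leq|A|$, while the elements of $A$ have at least
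$2|A|$ distinct $r$-successors in $A\cup L$. So every element of $A$ has an
$r$-predecessor in $A$, and the query $\exists x\,t(x,x)$ holds. The
infinite binary tree is a model in which it fails.

Finite entailment of unions of conjunctive queries is undecidable for
$\mathcal{SHOIF}$ \cite{Rudolph}. It is decidable with counting and
converse when there are no transitive relations \cite{PH}, and for
$\mathcal{SHOI}$, which has no counting \cite{DK}. It is also decidable for
$\mathcal{SOI}$, $\mathcal{SOF}$ and $\mathcal{SIF}$ \cite{GIM}; see
\cite{GGIJM} for extensions of $\mathcal{SQ}$. These last logics lack
hierarchies, so a relation that is counted cannot generate another,
transitive one, as $r$ does above. Path queries raise the same difficulty
even without transitivity assertions. The known procedures for them cover
$\mathcal{ALC}$ \cite{GGIM22}, restricted queries with either counting or
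converse \cite{GGIM24}, and acyclic queries with Horn constraints
\cite{Boneva}. To the author's knowledge, decidability was open both for
conjunctive queries in $\mathcal{SHIF}$ and for conjunctive path queries in
$\mathcal{ALCIF}$. The following theorem settles both questions.

\begin{theorem}\label{main}
Finite entailment of unions of conjunctive two-way regular path queries by
$\shiq$ knowledge bases, with numbers written in binary, is
\textsc{2ExpTime}-complete. The same holds for conjunctive queries.
\end{theorem}

A related method is Cialdea Mayer's calculus for hybrid logic with
binders, transitivity and hierarchies \cite{CM}. It terminates because
information is of two kinds. The formulae that are propagated along
relations come from a finite stock and mention no generated names. Every
other formula mentions boundedly many names and is compared with others up
to renaming. The same paper shows that the logic becomes undecidable when
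graded modalities are added: its names denote states, and counting can
force states to coincide.

The present work has a similar division but differs in what is named. Here a name
stands for a strongly connected component of the graph in which query paths
are sought, and number restrictions never count names. Names are ordered as
the components are, so renamings must preserve order. Blocking does not
respect the cardinalities of a finite model, and the present procedure uses a method
for solving linear equations up to renaming.

Section~\ref{syntax} fixes the definitions. Section~\ref{pre} translates
finite entailment into equations, and Section~\ref{calc} gives the calculus
that solves them. Its termination and completeness are proved in the
Appendix. Section~\ref{ex} contains examples, Section~\ref{mu} treats
fixpoint operators, and Section~\ref{related} compares the method with
earlier ones. Section~\ref{concl} lists some remaining questions.

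\section{Syntax and semantics of knowledge bases and queries}\label{syntax}

A \emph{relation} $R$ is a relation symbol $r$ or its converse $r^-$, and
$(r^-)^-=r$. \emph{Concepts} are given by
\[
C::=\top\mid A\mid\neg C\mid C\sqcap C\mid\exists R.C\mid{\geq}n\,R.C,
\]
where $A$ is a concept name. The operators $\sqcup$, $\forall R$ and
${\leq}n\,R$ are the usual abbreviations. A \emph{knowledge base} $\KB$ is a
finite set of axioms $C\sqsubseteq C'$, assertions $R\sqsubseteq R'$ and
$\trans(r)$, and \emph{facts} $C(a)$, $r(a,b)$, $a\neq b$ about individuals.
Interpretations and models are defined as usual.

Let $\sqsubseteq^*$ be the least preorder on relations that contains the
inclusion assertions and is closed under taking the converse of both sides.
A relation is \emph{transitive} if its symbol is declared so, and $R$ is
\emph{simple} if there is no transitive $T\sqsubseteq^*R$. As always in
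$\shiq$, the relation in ${\geq}n\,R.C$ must be simple.

Queries are given by means of an automaton with state set $\St$, whose
transitions have the form $(p,R,q)$ or $(p,A?,q)$, where $A$ is a concept
name or $\top$. An interpretation $\I$ with domain $\Delta$ determines a
directed graph $\Gamma(\I)$ on $\Delta\times\St$. It has an arc
$(x,p)\to(y,q)$ for each transition $(p,R,q)$ and $(x,y)\in R^\I$, and an
arc $(x,p)\to(x,q)$ for each transition $(p,A?,q)$ and $x\in A^\I$.

\begin{definition}
Fix a finite set $\Var$ of variables. A \emph{pattern} over a set $D$ is a
set of arcs on $(D\cup\Var)\times\St$. Let $\Gamma$ be a graph on
$\Delta\times\St$ with $D\subseteq\Delta$. The pattern \emph{holds} in
$\Gamma$ if there is a map $\pi:D\cup\Var\to\Delta$, the identity on $D$,
such that for each arc $(t,p)\to(t',q)$ of the pattern, $\Gamma$ has a
possibly empty path from $(\pi t,p)$ to $(\pi t',q)$.

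A \emph{query} $Q$ is a finite set of patterns over $\emptyset$, its
\emph{disjuncts}. It holds in $\Gamma$ if some disjunct does, and it holds
in $\I$ if it holds in $\Gamma(\I)$.
\end{definition}

Unions of conjunctive two-way regular path queries can be put in this form
in polynomial time. An individual $a$ in a query can be replaced by a
variable satisfying a fresh concept name $A_a$, with $A_a(a)$ added to
$\KB$. A \emph{countermodel} is a finite model of $\KB$ in which $Q$ does
not hold. The task is to decide whether one exists.

\section{The preprocessing steps of the decision procedure}\label{pre}

\subsection{Transitivity assertions}

After introducing names for subconcepts, we may assume that facts mention
only concept names and that every axiom has one of the forms
\[
\begin{array}{c}
A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j,\qquad
A\sqsubseteq\forall R.B,\\[2pt]
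A\sqsubseteq{\geq}n\,R.B,\qquad A\sqsubseteq{\leq}n\,R.B,
\end{array}
\]
with $R$ simple in the last one. Axioms in the second row are
\emph{counting axioms}.

The first step is the standard propagation of universal restrictions
\cite{HS}, which is the $\trans$ rule of \cite{CM}. For each axiom
$A\sqsubseteq\forall R.B$ and transitive $T\sqsubseteq^*R$, add
\[
A\sqsubseteq\forall T.B_T,\qquad B_T\sqsubseteq\forall T.B_T,\qquad
B_T\sqsubseteq B,
\]
where $B_T$ is fresh. For each original transition $(p,R,q)$ and transitive
$T\sqsubseteq^*R$, add a fresh state $o$ and transitions $(p,T,o)$,
$(o,T,o)$, $(o,\top?,q)$. Then delete the transitivity assertions.

\begin{lemma}\label{notrans}
This transformation does not affect the existence of a countermodel.
\end{lemma}
\begin{proof}
Given a countermodel for the old input, interpret $B_T$ as
$B\sqcap\forall T.B$. The new axioms hold, and the new transitions do not
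change reachability between nodes with old states.

Given a countermodel $\I$ for the new input, obtain $\I'$ by adding to each
$R^\I$ the transitive closures of all $T^\I$ with $T\sqsubseteq^*R$
transitive. Then $\I'$ satisfies the inclusion and transitivity assertions.
The counting axioms and facts hold, because relations only grow and simple
ones are unchanged. The old universal axioms hold because of the concepts
$B_T$. Every arc of the old automaton in $\I'$ is a path of the new
automaton in $\I$, so the old query fails in $\I'$.
\end{proof}

\subsection{Networks}

A \emph{name} is a real number, and a \emph{renaming} is an increasing
bijection of $\Real$. A set of tuples of names that is closed under renaming
is represented by the list of its order types. No computation with real
numbers is needed.

\begin{definition}
A \emph{specification} consists of:
\begin{enumerate}
\item finite sets of \emph{sorts} and \emph{kinds}, and numbers $m$ and $d$;
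a \emph{label} is an expression $\tau(\bar a)$, with $\tau$ a sort and
$\bar a\in\Real^m$;
\item a set of \emph{admissible} labels and a set of admissible triples
(label, kind, label), both closed under renaming;
\item for each sort $\tau$, a product $Z_\tau$ of $d$ intervals of
$\mathbb N$, possibly empty or unbounded, one for each \emph{counter};
\item for each triple (sort, kind, sort), two vectors in $\{0,1\}^d$, its
\emph{contributions} to the source and to the target.
\end{enumerate}
A \emph{network} is a finite directed multigraph, whose edges are called
\emph{links}, with a label on each vertex and a kind on each link. All its
labels and triples must be admissible. At a vertex of sort $\tau$, the
contributions of the incident link ends must sum to an element of $Z_\tau$.
\end{definition}

Let $\N$ be a network and $\FG$ the free group on its links. For a quotient
$\GG$ of $\FG$, the \emph{lift} $\N^\GG$ has vertices $(v,g)$ with $g\in\GG$.
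For each link $e$ from $v$ to $v'$ and each $g$, it has a link from $(v,g)$
to $(v',ge)$. Labels and kinds are inherited, so $\N^\GG$ is a network when
$\GG$ is finite.

Call $\GG$ \emph{proper} if no reduced word of length 1 or 2 is trivial in
it. Then $\N^\GG$ has no loops and at most one link between any two
vertices. Finite proper quotients exist, since free groups are residually
finite. The lift $\N^\FG$ is a forest. If $\N$ is connected, left
multiplication shows that all trees of this forest are isomorphic.

\subsection{From queries to networks}

Let $n_0$ be the number of individuals, or 1 if there are none. A
\emph{cell} $\C$ is an interpretation of the concept names and relation
symbols on $\{1,\dots,j\}$, for some $1\leq j\leq n_0$, that satisfies the
inclusion assertions and all axioms except possibly the counting axioms.
The specification for $\KB$ and $Q$ is as follows.

\paragraph{Sorts and labels.}
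A sort is a pair $(\C,\Phi)$, where $\Phi$ is a set of patterns over the
domain of $\C$. It is \emph{initial} if the individuals can be interpreted
in $\C$ so that all facts hold. Let $\Gamma(\Phi)$ be the union of the
patterns in $\Phi$, where each has its own copy of $\Var$ and all share the
elements of $\C$. A label assigns a name to each node of $\Gamma(\C)$. Thus
$m=n_0|\St|$, and unused places are ignored.

\paragraph{Kinds.}
A kind is a triple $(x,\Rs,y)$, where $\Rs$ is a set of relations closed
upwards under $\sqsubseteq^*$. It states that element $x$ of the source cell
is related to element $y$ of the target cell by exactly the relations in
$\Rs$. The \emph{arcs of the link} are, for each transition $(p,R,q)$, the
arc $(x,p)\to(y,q)$ if $R\in\Rs$, and the arc $(y,p)\to(x,q)$ if
$R^-\in\Rs$.

\paragraph{Counters.}
There is a counter for each $x\leq n_0$ and each counting axiom, say with
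left side $A$, relation $R$ and filler $B$. A link end contributes 1 if it
gives $x$ an $R$-successor in $B$. If $x\in A^\C$, the allowed values are
those that satisfy the axiom once the $R$-successors of $x$ in $B^\C$ are
added. Otherwise all values are allowed.

\paragraph{Admissibility.}
The \emph{extended arcs} of a labelled cell or link are its arcs, together
with the reverse of each arc whose two ends have the same name. A label of
sort $(\C,\Phi)$ is admissible if:
\begin{description}
\item[A1.] names do not decrease along the arcs of $\Gamma(\C)$;
\item[A2.] the set of extended arcs of $\C$ is one of the patterns in $\Phi$;
\item[A3.] $Q$ does not hold in $\Gamma(\Phi)$.
\end{description}
Consider a triple with sorts $(\C,\Phi)$ and $(\C',\Phi')$ and kind
$(x,\Rs,y)$, where $x\in\C$ and $y\in\C'$. Let $J$ be the disjoint union of
$\Gamma(\Phi)$ and $\Gamma(\Phi')$, with the extended arcs of the link added.
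The triple is admissible if:
\begin{description}
\item[B1.] the axioms $A\sqsubseteq\forall R.B$ hold across the link, in both
directions;
\item[B2.] names do not decrease along the arcs of the link;
\item[B3.] every pattern over $\C$ that holds in $J$ is in $\Phi$, and every
pattern over $\C'$ that holds in $J$ is in $\Phi'$.
\end{description}

The patterns, which contain no names, exclude the query from the free lift.

\begin{lemma}\label{tree}
If $\N$ is a connected network for this specification, then $Q$ does not
hold in the graph formed by the extended arcs of the cells and links of
$\N^\FG$.
\end{lemma}
\begin{proof}
Suppose that a disjunct holds. The trees of $\N^\FG$ are isomorphic, so it
holds in a single tree. For a finite subtree $U$, let $\Gamma_U$ be the
disjoint union of the graphs $\Gamma(\Phi)$ of its vertices, with the
extended arcs of its links added. By A2 the disjunct holds in some
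$\Gamma_U$, say by the map $\pi$. Choose $U$ minimal. By A3 it has at least
two vertices.

Let $v$ be a leaf of $U$, let its neighbour have sort $(\C',\Phi')$, and let
$J$ be the graph associated with the link between them. The arcs of
$\Gamma_U$ outside $J$ meet $J$ only at nodes over $\C'$. Let $V$ be the set
of variables that $\pi$ sends into $J$ but outside $\C'$. Let $\varphi$
consist of all arcs $(t,p)\to(t',q)$, with $t,t'\in\C'\cup V$, such that $J$
has a path from $(\pi t,p)$ to $(\pi t',q)$, where $\pi$ fixes $\C'$. This
pattern holds in $J$, so $\varphi\in\Phi'$ by B3.

Reassign each variable in $V$ to the copy of itself that belongs to
$\varphi$ in $\Gamma(\Phi')$. Take a path that witnesses an arc of the
disjunct. Each of its maximal subpaths within $J$ starts over $\C'$ or at the
first variable of that arc, and ends over $\C'$ or at the second variable. It
can therefore be replaced by an arc of the copy of $\varphi$. So the disjunct
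holds in $\Gamma_{U\setminus\{v\}}$, contrary to minimality.
\end{proof}

To pass to a finite lift we use the following theorem. In \cite{HL} the
constraints are written as $X_iH_i=Y_iw_i^{-1}H_i$.

\begin{theorem}[Herwig and Lascar {\cite[Theorem 3.3]{HL}}]\label{hl}
Let $\FG$ be a finitely generated free group. Consider finitely many
constraints $X_i^{-1}Y_i\in H_iw_i$, where the $X_i,Y_i$ are unknowns, not
necessarily distinct, $w_i\in\FG$, and the $H_i$ are finitely generated
subgroups. If the constraints have no common solution in $\FG$, then there
are subgroups $H_i'\supseteq H_i$ of finite index such that the constraints
$X_i^{-1}Y_i\in H_i'w_i$ have no common solution either.
\end{theorem}

\begin{lemma}\label{network}
There is a countermodel if and only if some network has a vertex of initial
sort.
\end{lemma}
\begin{proof}
Let $\I$ be a countermodel. Put the elements denoted by individuals in one
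cell, and each remaining element in a cell of its own. Introduce one link for
each unordered pair of elements in different cells, of the kind determined by
$\I$. Number the strongly connected components of $\Gamma(\I)$ injectively in
topological order, and name each node by the number of its component. Give
each cell the set of all patterns over it that hold in $\Gamma(\I)$.

The counting conditions and A1, A2, B1, B2 hold, since every extended arc is
witnessed by a path of $\Gamma(\I)$. Each graph $\Gamma(\Phi)$ or $J$ maps
into $\Gamma(\I)$ in a way that fixes the cells and the automaton states and
turns arcs into paths. This gives A3 and B3.

Conversely, let $\N$ be a network with a vertex of initial sort. Passing to a
component, assume that it is connected. Let $\Gamma(\N)$ be the finite
multigraph of the arcs, not extended, of its cells and links. Give the arcs
of cells the \emph{value} $1\in\FG$, and the arcs of a link $e$ the value $e$
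or $e^{-1}$, according to their direction.

Let $\alpha,\beta$ be nodes in the same strongly connected component of
$\Gamma(\N)$. Consider the walks from $\alpha$ to $\beta$ that use arcs of
this component in either direction, with the value inverted on backward
steps. Their values form a coset $H_\alpha w_{\alpha\beta}$. Here $H_\alpha$
is the group of values of such closed walks at $\alpha$, which is finitely
generated because the component is finite. By A1 and B2 all nodes of the
component have the same name, so the reverses of its arcs are extended arcs.
Hence:
\begin{quote}
$(*)$ if $g^{-1}g'\in H_\alpha w_{\alpha\beta}$, then $\N^\FG$ has a path of
extended arcs from $(\alpha,g)$ to $(\beta,g')$.
\end{quote}

A \emph{plan} chooses a disjunct of $Q$ and, for each variable, an element of
a cell of $\N$. For each arc of the disjunct it also chooses a sequence
$\alpha_0,\beta_0,\dots,\alpha_l,\beta_l$ of nodes of $\Gamma(\N)$ leading
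from the image of its source to the image of its target. The nodes
$\alpha_i,\beta_i$ must lie in one component, these components must be
distinct, and an arc from $\beta_i$ to $\alpha_{i+1}$ is chosen for $i<l$.
There are finitely many plans.

Associate with a plan one unknown for each variable and one for each inner
position of each sequence. The two ends of a sequence use the unknowns of the
corresponding variables. For unknowns $X,Y$ at consecutive positions, require
$X^{-1}Y\in H_{\alpha_i}w_{\alpha_i\beta_i}$ on a step from $\alpha_i$ to
$\beta_i$, and $X^{-1}Y\in\{1\}w$ on a chosen arc of value $w$. By $(*)$ and
Lemma~\ref{tree}, the constraints of no plan have a solution in $\FG$.

Apply Theorem~\ref{hl} to every plan. Choose a normal subgroup $N$ of finite
index, contained in all the resulting subgroups $H_i'$, such that $\GG=\FG/N$
is proper. Let $\I$ be the disjoint union of the cells of $\N^\GG$, with the
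relations prescribed by its links. There are no loops or parallel links, so
the counters count distinct successors. Interpreting the individuals in a
cell of initial sort makes $\I$ a finite model of $\KB$.

If $Q$ held in $\I$, the witnessing paths would project to $\Gamma(\N)$ and
determine a plan. Representatives in $\FG$ of their group coordinates would
satisfy $X_i^{-1}Y_i\in NH_iw_i\subseteq H_i'w_i$ for every constraint of
that plan. This contradicts the choice of the $H_i'$.
\end{proof}

\subsection{From networks to equations}

\begin{definition}
A \emph{system} of width $k$ has finitely many predicates, of arity at most
$k$, and finitely many \emph{schemata}. A \emph{token} is a predicate applied
to names, and $M$ is the real vector space with the tokens as basis. A schema
$\rho$ has variables $x_1,\dots,x_j$, with $j\leq k$, and an integer linear
combination of predicates applied to these variables.

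Substituting names $a_1<\dots<a_j$ gives a \emph{move} $u=\rho(\bar a)$, with
$\names(u)=\{a_1,\dots,a_j\}$ and \emph{effect} $e(u)\in M$. A
\emph{solution} is a finite multiset of moves whose effects sum to zero. A
move is \emph{useful} if it occurs in a solution, and \emph{useless}
otherwise.
\end{definition}

Given a specification, let $b_0$ exceed all finite endpoints of its
intervals, and let $\oplus$ be addition of vectors truncated at $b_0$. Take a
predicate $P_{\tau,z}$ of arity $m+1$ for each sort $\tau$ and each
$z\in\{0,\dots,b_0\}^d$. There are three families of moves.
\begin{description}
\item[Open:] $P_{\tau,0}(\bar a,p)$, where $\tau(\bar a)$ is admissible.
\item[Close:] $-P_{\tau,z}(\bar a,p)$, where $z\in Z_\tau$.
\item[Join:] for an admissible triple $(\tau(\bar a),\kappa,\tau'(\bar b))$
with contributions $c,c'$, any $z,z'$, and names $p<p'$ and $q<q'$,
\[
\bigl(P_{\tau,z\oplus c}(\bar a,p')-P_{\tau,z}(\bar a,p)\bigr)+
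\bigl(P_{\tau',z'\oplus c'}(\bar b,q')-P_{\tau',z'}(\bar b,q)\bigr).
\]
\end{description}
Splitting each family by its finite parameters and the order type of its
names gives a system of width $2m+4$.

\begin{lemma}\label{equations}
Some network has a vertex of sort $\tau$ if and only if some Open move for
$\tau$ is useful.
\end{lemma}
\begin{proof}
Given a network, list the link ends at each vertex. Represent the vertex,
after its first $p$ link ends, by $P_{\tau,z}(\bar a,p)$, where $\tau(\bar a)$
is its label and $z$ is the truncated sum of their contributions. One Open
and one Close move for each vertex, and one Join move for each link, form a
solution.

Given a solution, pair the positive and negative occurrences of each token.
This arranges the Open moves, the bracketed halves of the Join moves and the
Close moves into paths and cycles. The last argument increases across each
half, so there are no cycles. Each path runs from an Open move to a Close
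move and carries a single label. Take the paths as vertices and the Join
moves as links. Each Close move certifies that the truncated sum of
contributions is allowed, and by the choice of $b_0$ so is the true sum.
\end{proof}

\section{The elimination calculus}\label{calc}

\subsection{The calculus}

Fix a system of width $k\geq1$, and let $X$ be its set of moves. For a finite
set $S$ of names, an \emph{$S$-renaming} is a renaming that fixes every
element of $S$. The terms \emph{$S$-orbit} and \emph{$S$-invariant} refer to
the group of these renamings. There are finitely many $S$-orbits of moves and
of tokens. An \emph{$S$-weight} is a linear map $w:M\to\Real$ that is constant
on each $S$-orbit of tokens. We write $w(u)$ for $w(e(u))$.

A \emph{configuration} is a pair $(S,Y)$, where $|S|\leq k$ and $Y\subseteq X$
is $S$-invariant. It \emph{reduces} to $Z$ if $Z$ is obtained from $Y$ by zero
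or more applications of the following rules.

\begin{description}
\item[Weight.] If an $S$-weight is nonnegative on $Y$ and positive on an
$S$-orbit $O\subseteq Y$, remove $O$.

\item[Sweep.] Suppose that $|S|<k$. Choose a maximal interval $I$ of
$\Real\setminus S$, a name $s\in I$ and a direction
${\lhd}\in\{<,>\}$. Choose an $S$-invariant set $K$ of \emph{marks}, i.e.\
pairs $(u,a)$ with $u\in Y$ and $a\in\names(u)\cap I$. Let
\[
Y_K=\{u\in Y\mid\text{there is no }(u,a)\in K\text{ with }s\lhd a\}.
\]
If $(S\cup\{s\},Y_K)$ reduces to a set that contains no $u$ with $(u,s)\in K$,
remove from $Y$ all moves that occur in $K$.
\end{description}

The Sweep rule is where finiteness is used: among the marked names of a
solution there must be a last one.

\begin{lemma}[Soundness]\label{sound}
If $(S,Y)$ reduces to $Z$, every solution with all its moves in $Y$ has all
its moves in $Z$.
\end{lemma}
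\begin{proof}
We use induction on $k-|S|$ and consider one rule application. For Weight,
the weights of the moves of the solution are nonnegative and sum to zero, so
all are zero.

For Sweep, suppose that the solution has a move occurring in $K$. Among the
marks $(u,a)\in K$ with $u$ in the solution, choose one with $a$ greatest for
$\lhd$. Let $g$ be an $S$-renaming with $ga=s$. The renamed solution lies in
$Y_K$ and contains $gu$, and $(gu,s)\in K$. By induction $gu$ survives every
reduction of $(S\cup\{s\},Y_K)$, contrary to the premiss of the rule.
\end{proof}

\subsection{The order of rule application}

The procedure $\Red(S,Y)$ repeats the following round until a round removes
nothing, and then returns $Y$.
\begin{enumerate}
\item For each $S$-orbit in $Y$, test by linear programming whether Weight
removes it, and if so remove it.
\item If $|S|<k$, do the following for each interval $I$ and each direction.
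Fix $s\in I$ and let $K$ be the set of all marks. Compute
$\Red(S\cup\{s\},Y_K)$, and delete from $K$ the $S$-orbit of every mark
$(u,s)$ with $u$ in the result. Repeat until $K$ does not change. The premiss
of Sweep now holds, and the rule is applied.
\end{enumerate}

\begin{theorem}\label{systems}
For a system of size $n$ and width $k$, $\Red(\emptyset,X)$ is the set of
useful moves. It is computed in time $n^{O(k)}2^{O(k^3)}$.
\end{theorem}

Useful moves survive by Lemma~\ref{sound}. The time bound and the removal of
all useless moves are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{notrans}, \ref{network} and \ref{equations}, a countermodel
exists exactly when an Open move for an initial sort is useful. A pattern
over a cell is a subset of a fixed set of polynomially many arcs, so there
are doubly exponentially many sorts. The numbers $m$ and $d$ are polynomial.
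There are exponentially many kinds, counter vectors and order types, and each
admissibility test takes exponential time. The system therefore has
polynomial width and is built in doubly exponential time.
Theorem~\ref{systems} gives the upper bound.

Conjunctive query entailment is \textsc{2ExpTime}-hard for $\mathcal{ALCI}$
\cite{Lutz}. This logic is part of the guarded fragment, where finite and
unrestricted entailment of conjunctive queries coincide \cite{BGO}.
\end{proof}

\section{Examples}\label{ex}

\begin{example}
The following system is a simplified, hand-made account of the knowledge base
in the Introduction. A token $D(a)$ is a demand for an $r$-successor of an
element named $a$. A token $V$ is a free place for an $s$-predecessor.
\[
\begin{array}{llll}
\mathit{root}(a): & 2D(a)+V\qquad &
\mathit{inner}(a,b): & -D(a)+2D(b)+V\\
\mathit{leaf}(a): & -D(a)-V &
\mathit{waste}: & -V
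\end{array}
\]
The $\emptyset$-weight with value $1$ on every $D(a)$ and $-1$ on $V$ removes
\emph{root} and \emph{waste}. No $\emptyset$-weight removes more, because
\emph{inner} and \emph{leaf} cancel when names are ignored.

Now sweep in the direction $>$, marking the name $a$ in both remaining
schemata. Then $Y_K$ consists of the moves with $a\geq s$. The $\{s\}$-weight
with value $-1$ on $D(s)$ and $0$ elsewhere is nonnegative on $Y_K$, and
positive when $a=s$. So all moves are removed.
\end{example}

\begin{example}
Sweeps can be nested. Take the single schema with names $a<b<c<d$ and effect
\[
P(a,c)+P(b,d)-P(a,d)-P(b,c).
\]
Sweep in the direction $>$, marking $a$. On the moves with $a\geq s$ every
$\{s\}$-weight vanishes. Sweep again, on $(s,\infty)$ in the direction $<$
with a new name $s'$, marking $d$ in the moves with $a=s$. The weight with
value $-1$ on $P(s,s')$ and $0$ elsewhere removes the moves with $a=s$ and
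$d=s'$. Both sweeps therefore succeed, and the only solution is empty.
\end{example}

\section{The fixpoint operators}\label{mu}

The graded $\mu$-calculus with converse \cite{BLMV} has formulae built from
literals and fixpoint variables by $\wedge$, $\vee$, $\mu$, $\nu$,
$\Diamond_R^n$ and $\Box_R^n$. The formula $\Diamond_R^nG$ says that more than
$n$ $R$-successors satisfy $G$, and $\Box_R^nG$ that at most $n$ fail to
satisfy it. Without grades, finite satisfiability was shown decidable by
Boja\'nczyk \cite{Boj}.

\begin{theorem}
Finite satisfiability for the graded $\mu$-calculus with converse, with
numbers written in binary, is \textsc{ExpTime}-complete.
\end{theorem}
\begin{proof}
Hardness is inherited from the ordinary $\mu$-calculus, which has the finite
model property.

For the upper bound we use the standard evaluation game for a sentence $F$.
Its positions are pairs $(x,G)$ of a state and a subformula, with a priority
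depending on $G$. At $\Diamond_R^nG$ the verifier selects $n+1$
$R$-successors, and at $\Box_R^nG$ all but at most $n$ of them. The opponent
continues with $G$ at a selected successor.

By positional determinacy \cite{EJ}, $F$ holds somewhere in a finite model
exactly when there is a \emph{certificate}. This is a set of positions that
contains some $(x,F)$ and no false literal, with a choice for the verifier at
each of her positions. The set must be closed under the resulting steps, and
no cycle of steps may have an odd greatest priority. The last condition holds
exactly when, for each odd priority $i$, the positions can be given names that
do not decrease on steps from priorities below $i$ and increase on steps from
priority $i$. Such names exclude the cycles in question. Conversely, they are
obtained by numbering topologically the strongly connected components of the
steps from priorities at most $i$.

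Let a sort record the propositions true at a state, its subformulae in the
certificate and the chosen disjuncts. Let a label add the names of its
positions. A kind records the relations between two states and, for each
direction, the modal subformulae of one end for which the other end is
selected. Admissibility requires that recorded literals be true, that
selected states be successors for the relevant relation, and that steps stay
in the certificate and respect the names. The counter for a recorded
$\Diamond_R^nG$ requires at least $n+1$ selected successors. The counter for a
recorded $\Box_R^nG$ allows at most $n$ unselected $R$-successors.

A finite model with a certificate gives a network: take two copies of it, and
replace the loops at corresponding states by a link between those states.
Conversely, if a network has a sort that records $F$, its lift by a finite
proper quotient is a finite model with a certificate. The associated system
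has exponential size and polynomial width, so Lemma~\ref{equations} and
Theorem~\ref{systems} give the bound.
\end{proof}

\section{In the absence of names}\label{related}

Without names, a system is a finite set of linear equations and only the
Weight rule is needed. This is the classical approach to finite models with
counting and converse \cite{Calvanese,LST}. It controls cardinalities, but not
which cycles arise when the elements are linked. Equations over tokens that
carry data have been studied by Hofman and Lasota \cite{HofL}, for one ordered
datum per token, and by Ghosh, Hofman and Lasota \cite{GHL}, for tuples of
unordered data. Theorem~\ref{systems} needs tuples of ordered data, but only
homogeneous equations, for which rational solutions can be scaled to integer
ones.

Several other ingredients have a history. Splitting a query along a tree, as
in Lemma~\ref{tree}, is standard \cite{CEO}. Replacing the paths inside a
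component by a coset follows the description of profinite closures of rational
sets by Pin and Reutenauer \cite{PR}. Theorem~\ref{hl} is closely related to
Ash's theorem \cite{Ash}, and finite covers built from groups were developed
for guarded logics by Otto \cite{Otto}. In the Appendix, Lemma~\ref{cone} is
the Ramsey argument behind Pestov's fixed point theorem \cite{Pestov}.
Lemma~\ref{average} adapts the usual filling argument for simplicial groups,
and Lemma~\ref{leading} is a form of the domination lemma of \cite{BKL}.

\section{Concluding remarks}\label{concl}

Finite query entailment in $\shiq$ has the same complexity as its unrestricted
version. The proof depends on the absence of nominals twice, since both
scaling a solution and lifting a network duplicate elements. By
\cite{Rudolph}, this restriction cannot be dropped.

The completeness proof is indirect and gives no explicit bound on the size of
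a smallest countermodel. Also, all individuals are placed in one cell, so the
procedure does not determine the data complexity of the problem. Both
questions are left open.

\appendix
\section{Termination and completeness of the elimination calculus}

\subsection{Termination}

For $|S|\leq k$, the number of $S$-orbits of tokens, moves and marks is at most
$h=n2^{O(k^2)}$. A call of $\Red$ performs at most $h+1$ rounds. A round solves
at most $h$ linear programs of size polynomial in $h$, with one unknown for
each orbit of tokens. It also performs at most $2k$ sweeps, each with at most
$h+1$ recursive calls. The recursion depth is at most $k$. The total time is
therefore $h^{O(k)}=n^{O(k)}2^{O(k^3)}$.

\subsection{Completeness}

The proof first orders $M$ so that useless moves have strictly positive
effect. It then shows that the procedure removes the moves with strictly
positive effect, starting from the highest order of magnitude.

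\begin{lemma}\label{cone}
There is a set $\Pi\subseteq M$ such that:
\begin{enumerate}
\item $\Pi$ is a convex cone and $\Pi\cup-\Pi=M$;
\item $v\in\Pi$ if and only if $gv\in\Pi$, for every renaming $g$;
\item $e(u)\in\Pi$ for every move $u$, and $-e(u)\notin\Pi$ if $u$ is useless.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a finite set of names and $X_B$ the finite set of moves with names
in $B$. If $u\in X_B$ is useless, then $-e(u)$ is not a nonnegative real
combination of the effects of $X_B$. Otherwise it would be a nonnegative
rational combination, and clearing denominators would give a solution
containing $u$. Apply Farkas' lemma to each such $u$ and add the results. This
gives a linear map $w_B:M\to\Real$ that is nonnegative on $X_B$ and positive
on its useless moves.

Each instance of conditions 1--3 concerns the membership of finitely many
vectors in $\Pi$. By compactness of $\{0,1\}^M$, it suffices to satisfy any
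finite set of instances. Let $A$ be the set of names in the vectors and moves
they mention. For each vector $v$ mentioned, with $j$ names, colour each
$j$-element subset of $B$ by the sign of $w_B$ on the renamed copy of $v$ with
those names. If $B$ is large enough, Ramsey's theorem gives $B'\subseteq B$ of
size $|A|$ that is homogeneous for all these colourings. Let $g$ be a renaming
with $gA=B'$. Then $\{v\mid w_B(gv)\geq0\}$ satisfies the chosen instances,
since renaming preserves uselessness.
\end{proof}

Write $v\leq v'$ for $v'-v\in\Pi$. Call a move $u$ \emph{positive} if
$-e(u)\notin\Pi$. Write $u\preceq u'$ if $e(u)\leq j\,e(u')$ for some integer
$j\geq1$. This is a total preorder on moves that is invariant under renaming.
Its strict part is written $\prec$ and its equivalence $\approx$. The positive
moves include the useless ones and are closed upwards under $\preceq$.

The next two lemmas turn an order of magnitude into a weight. Renamings cannot
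be averaged as the elements of a finite group can, but a signed average is
enough.

\begin{lemma}\label{average}
Suppose that the coefficients of $v\in M$ sum to zero on each $S$-orbit of
tokens. Then there are finitely many $S$-renamings $g_i$ and reals $c_i$ with
$\sum c_i=1$ and $\sum c_i\,g_iv=0$.
\end{lemma}
\begin{proof}
Let $V_l$ be the vector space whose basis is the set of increasing $l$-tuples
of names. For $1\leq i\leq l$, let $\partial_i:V_l\to V_{l-1}$ delete the
$i$-th entry. Then $\partial_{i-1}\partial_j=\partial_j\partial_i$ for $j<i$.
We construct $\theta_l\in V_l$ such that $\theta_0$ is the empty tuple and
$\partial_i\theta_l=\theta_{l-1}$ for all $i$.

Given $\theta_0,\dots,\theta_{l-1}$, start from $y_{l+1}=0$ and define
$y_l,\dots,y_1\in V_l$ so that $\partial_iy_j=\theta_{l-1}$ for $i\geq j$. To
define $y_j$, put $z=\theta_{l-1}-\partial_jy_{j+1}$. For $i>j$,
\[
\partial_{i-1}z=\theta_{l-2}-\partial_j\partial_iy_{j+1}
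=\theta_{l-2}-\partial_j\theta_{l-1}=0.
\]
On tuples of names occurring in $z$, let $\sigma$ insert a new entry in
position $j$. If $j=1$, this entry is a fixed name below all names of $z$. If
$j>1$, it is the preceding entry plus a fixed $\varepsilon>0$ smaller than all
gaps between those names. Then $\partial_j\sigma z=z$, and
$\partial_i\sigma z=\sigma\partial_{i-1}z=0$ for $i>j$. So
$y_j=y_{j+1}+\sigma z$ is as required. Put $\theta_l=y_1$.

The coefficients of $\theta_l$ sum to 1, and its projection on any $j$
positions is $\theta_j$. Every maximal interval $I$ of $\Real\setminus S$ is
order-isomorphic to $\Real$, so the construction can be carried out inside
$I$. If $v$ has $l$ names in $I$, read $\theta_l$ as a combination of
increasing maps from these names into $I$. Take the product of these
combinations over all intervals, and extend each resulting map to an
$S$-renaming. This gives $\sum c_ig_i$ with $\sum c_i=1$. By the property of
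the projections, two tokens of $v$ in the same $S$-orbit have the same image
under $\sum c_ig_i$. Hence the image of $v$ is zero.
\end{proof}

\begin{lemma}\label{weight}
Let $u_0$ be a positive move with $gu_0\approx u_0$ for every $S$-renaming
$g$. Then there is an $S$-weight $w$ with $w(u_0)=1$ and $w(u)\geq0$ for all
$u\preceq u_0$.
\end{lemma}
\begin{proof}
Let $e_0=e(u_0)$, and let $W$ be the subspace of all $v$ such that
$-je_0\leq v\leq je_0$ for some $j$. It contains $e(u)$ for $u\preceq u_0$,
and by hypothesis it is $S$-invariant. Since $\leq$ is total and $u_0$ is
positive, each $v\in W$ determines a unique real $f(v)$ such that
\[
(f(v)-\varepsilon)e_0\leq v\leq(f(v)+\varepsilon)e_0
\quad\text{for all }\varepsilon>0.
\]
The map $f$ is linear and nonnegative on $W\cap\Pi$, and $f(e_0)=1$.

Apply an $S$-renaming $g$, and then $f$, to these inequalities. This gives
$f(gv)=\chi(g)f(v)$, where $\chi(g)=f(ge_0)$. So $\chi$ is a homomorphism into
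the multiplicative group of positive reals.

Let $\bar a$ list the names of $u_0$. If $(\bar a,g\bar a)$ and
$(\bar a,g'\bar a)$ have the same order type over $S$, some $S$-renaming $g''$
fixes $\bar a$ and sends $g\bar a$ to $g'\bar a$. Then $\chi(g'')=1$ and
$\chi(g')=\chi(g''g)=\chi(g)$. Thus the image of $\chi$ is a finite group of
positive reals, which must be trivial. So $f$ is $S$-invariant.

Let $q$ be the linear map on $M$ that sums the coefficients on each $S$-orbit
of tokens. If $v\in W$ and $q(v)=0$, Lemma~\ref{average} gives
$f(v)=\sum c_if(g_iv)=0$. Hence $f=\bar f\circ q$ on $W$, for a linear map
$\bar f$ on $q(W)$. Extend $\bar f$ linearly to $q(M)$, and put
$w=\bar f\circ q$.
\end{proof}

When an orbit contains several orders of magnitude, one of its positions
provides the marks for a sweep.

\begin{lemma}\label{leading}
Let $O$ be an $S$-orbit of moves that are not all equivalent. There are a
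maximal interval $I$ of $\Real\setminus S$, a direction $\lhd$, and a
surjection $\lambda:O\to I$ that selects the name in a fixed position, such
that $\lambda(u)\lhd\lambda(u')$ implies $u\prec u'$.
\end{lemma}
\begin{proof}
Identify each move in $O$ with the tuple of its names outside $S$. Then $O$ is
an open convex subset of some $\Real^j$, and each coordinate ranges over a
whole maximal interval of $\Real\setminus S$. For $\delta\in\Real^j$ and small
$\varepsilon>0$, the order type of $(\bar a,\bar a+\varepsilon\delta)$ over
$S$ depends only on the signs of the coordinates of $\delta$.

Let $\Omega$ be the set of $\delta$ for which
$\bar a\preceq\bar a+\varepsilon\delta$ holds for such small steps. Membership
in $\Omega$ depends only on signs. By transitivity $\Omega$ is a convex cone.
The segment between $\bar a,\bar b\in O$ can be divided into finitely many
small steps. So $\bar a\preceq\bar b$ if $\bar b-\bar a\in\Omega$, and, by
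totality, $\bar a\prec\bar b$ if $\bar a-\bar b\notin\Omega$.

Since the moves are not all equivalent, $\Omega\neq\Real^j$. Hence some
nonzero linear form $\ell(\delta)=\sum\ell_i\delta_i$ is nonnegative on
$\Omega$. Choose $i$ with $\ell_i\neq0$. If $\ell_i\delta_i<0$, enlarging
$|\delta_i|$ makes $\ell(\delta)$ negative without changing any sign, so
$\delta\notin\Omega$. Therefore $\bar a\prec\bar b$ whenever
$\ell_ia_i<\ell_ib_i$. Let $\lambda$ be the $i$-th coordinate.
\end{proof}

\begin{lemma}\label{removal}
Let $(S,Y)$ be a configuration, and let $D\subseteq Y$ be an $S$-invariant set
of positive moves that is closed upwards in $Y$. Suppose that
$S\subseteq\names(u)$ for all $u\in D$. Then $\Red(S,Y)\cap D=\emptyset$.
\end{lemma}
\begin{proof}
We use induction on $k-|S|$. Let $Z=\Red(S,Y)$, so that the last round runs on
$Z$ and removes nothing. Suppose that $Z\cap D\neq\emptyset$. This set has
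finitely many $S$-orbits, so one of them, $O$, is cofinal in it. Since $D$ is
closed upwards, $O$ is cofinal in $Z$.

If all moves in $O$ are equivalent, Lemma~\ref{weight} gives an $S$-weight
that is nonnegative on $Z$ and positive on $O$. The last round would then
remove $O$.

Otherwise the moves in $O$ have a name outside $S$. They also contain all of
$S$, so $|S|<k$. Take $I$, $\lhd$ and $\lambda$ from Lemma~\ref{leading}. By
symmetry, assume that $\lhd$ is $<$. For $u\in Z$ put
\[
\lambda^*(u)=\inf\{\lambda(u')\mid u'\in O,\ u\preceq u'\}
\in I\cup\{\inf I\}.
\]
The set is nonempty because $O$ is cofinal. The map $\lambda^*$ is monotone,
agrees with $\lambda$ on $O$, and commutes with $S$-renamings.

Suppose that $\lambda^*(u)\in I$. Every renaming that fixes $S\cup\names(u)$
pointwise fixes $\lambda^*(u)$, so $\lambda^*(u)\in\names(u)$. Also, some
$u'\in O$ has $\lambda(u')<\lambda^*(u)$, so $u'\prec u$ and $u\in D$.
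Consequently
\[
K^*=\{(u,\lambda^*(u))\mid u\in Z,\ \lambda^*(u)\in I\}
\]
is an $S$-invariant set of marks. Its moves lie in $D$ and include all of $O$.

Consider the sweep for $I$ and $<$ in the last round, with its name $s$.
Initially $K\supseteq K^*$. Whenever this inclusion holds, every $u\in Z_K$
has $\lambda^*(u)\leq s$. The set
\[
D_s=\{u\in Z_K\mid\lambda^*(u)=s\}
\]
is therefore closed upwards in $Z_K$. It is $(S\cup\{s\})$-invariant, and its
moves are positive and contain all names of $S\cup\{s\}$. By induction,
$\Red(S\cup\{s\},Z_K)$ is disjoint from $D_s$, so no orbit of $K^*$ is deleted
from $K$. The inclusion thus holds to the end of the iteration, and the sweep
removes $O$. This is again a contradiction.
\end{proof}

Apply Lemma~\ref{removal} with $S=\emptyset$, $Y=X$ and $D$ the set of all
positive moves. Every useless move is positive, so none belongs to
$\Red(\emptyset,X)$. This completes the proof of Theorem~\ref{systems}.

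\end{document}
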